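# A short proof of the dichotomy for detrivialised equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a nontrivial finite Abelian group of order coprime to 6. Suppose that a system of equations $x+y+z=0$ has a solution over $G$ that is nonconstant on every equation. Nakajima, Verwimp and Živný proved that colouring the variables so that no equation is monochromatic is easy with four colours and NP-hard with three. We give a short, self-contained proof. Hardness comes from a direct gadget reduction from graph or hypergraph colouring. It uses no polymorphisms, no sumset theorems, no earlier hardness result for promise problems, and no computer search.

## 1. Introduction

An *instance* is a finite set of variables together with a set of ordered triples of variables, with repetitions allowed. A *$G$-solution* assigns elements of $G$ to the variables so that every triple has sum zero and is nonconstant. A *$c$-colouring* assigns one of $c$ colours to each variable so that no triple is monochromatic.

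The problem $\mathrm{PCSP}(\mathrm{Eqn}^*(G),\mathrm{NAE}_c)$ is to distinguish instances that have a $G$-solution from instances that have no $c$-colouring. It is *well-defined* if no instance is of both kinds.

**Theorem 1** (Nakajima, Verwimp and Živný [NVŽ, Theorem 1.6]). *Let $G$ be a nontrivial finite Abelian group without elements of order 2 or 3. Then $\mathrm{PCSP}(\mathrm{Eqn}^*(G),\mathrm{NAE}_c)$ is*

1. *solvable in polynomial time if $c\ge4$;*
2. *NP-hard if $c=3$, provided it is well-defined.*

### The previous proof

To my knowledge, the proof in [NVŽ] is the only earlier one. Its algorithm is short, and almost all the work lies in part 2. That part first classifies the relevant colourings of $\mathbb Z_p$, using the Cauchy–Davenport and Vosper theorems. It then treats three cases within the minion framework of [BBKO].

- For $p\ge11$ it classifies the binary polymorphisms on nonzero inputs. This takes three results on dilates of intervals, with an exception at $p=13$, followed by a four-stage structural argument.
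- For $p=7$ it uses a computer search through $12^5$ cases.
- For $p=5$ it invokes the promise-CSP dichotomy of Ciardo, Kozik, Krokhin, Nakajima and Živný [CKKNŽ].

### What is new

We replace this hardness proof with the following explicit reduction.

**Theorem 2.** *Fix a prime $p\ge5$. Let $H$ be a graph if $p\ge7$, and a 3-uniform hypergraph if $p=5$. In polynomial time one can construct an instance $I$ such that:*

- *if $H$ is $\frac{p-1}2$-colourable, then $I$ has a $\mathbb Z_p$-solution;*
- *if $I$ has a 3-colouring, then $H$ is $\frac{p-1}2$-colourable.*

Graph $q$-colourability for fixed $q\ge3$ and 2-colourability of 3-uniform hypergraphs are NP-complete [Lov]. These are the only outside results we use. The group $G$ contains $\mathbb Z_p$ for some $p\ge5$, and a $\mathbb Z_p$-solution is then a $G$-solution. So Theorem 2 implies part 2 of Theorem 1.

For $p\ge11$, the instance just says that $x_i\ne0$ for every vertex $i$ and that $x_i\pm x_j\ne0$ for every edge $ij$. In a 3-colouring, the multiples of each $x_i$ carry one of $2(p-1)$ colour patterns, which come in two types. The main new step, Lemma 5, merges the two types by a doubling trick. Up to sign, exactly $(p-1)/2$ labels remain, and they properly colour the graph.

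Several ingredients come from [NVŽ]: the statement of Lemma 4, the map $\tau$ of Section 4, and the algorithm of Section 5. The configuration $u,v,u\pm v$ also appears there, for two lines of the same type, as one step in the analysis of polymorphisms. Everything we use is proved below.

## 2. Instances built from linear forms

Fix a prime $p\ge5$. Let $\Omega$ be a finite set of nonzero linear forms over $\mathbb F_p$ that is closed under multiplication by nonzero scalars. Define an instance $I(\Omega)$ as follows.

- Its variables are the elements of $\Omega\cup\{0\}$.
- Its triples are all $(u,v,w)\ne(0,0,0)$ with $u+v+w=0$ as forms.

If there is a point at which no form in $\Omega$ vanishes, then evaluation at that point is a $\mathbb Z_p$-solution of $I(\Omega)$.

Now let $f$ be a 3-colouring of $I(\Omega)$. We always name the colours by the elements of $\mathbb Z_3$, with $f(0)=0$. Call $g:\mathbb F_p\to\mathbb Z_3$ *valid* if $g(0)=0$ and $(0,0,0)$ is the only monochromatic zero-sum triple. For every $u\in\Omega$, the map $t\mapsto f(tu)$ is valid.

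The basic example is $h(t)=\lfloor 3t/p\rfloor$ for $0\le t<p$. Put $k=\lfloor p/3\rfloor$. We call the sets $T_i=\{t\ne0:h(t)=i\}$ the *thirds*:
$$T_0=\{1,\dots,k\},\qquad T_1=\{k+1,\dots,p-k-1\},\qquad T_2=\{p-k,\dots,p-1\}.$$
We have $-T_i=T_{2-i}$. No third contains a zero-sum triple, because a sum of three elements of $T_i$ lies strictly between $ip$ and $(i+1)p$.

The first lemma is a double count of the kind used by Cameron, Cilleruelo and Serra [CCS].

**Lemma 3.** *If $g$ is valid, then the sizes of its three colour classes differ by at most one. Moreover, $g(x)+g(y)+g(z)\ne0$ for every zero-sum triple $(x,y,z)\ne(0,0,0)$.*

*Proof.* Let $n_0,n_1,n_2$ be the class sizes. In each of the $p^2$ zero-sum triples, count the pairs of positions that have equal colours. Any two entries determine the triple, so the total is
$$3\sum_i n_i^2=p^2+\sum_{i<j}(n_i-n_j)^2\ \ge\ p^2+2 .$$
The inequality holds because $3\nmid p$. The triple $(0,0,0)$ contributes 3 and every other triple contributes at most 1, so the total is also at most $p^2+2$.

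Thus equality holds. The sizes differ by at most one, and every other triple has colours $a,a,b$ in some order, with $a\ne b$. Their sum $b-a$ is nonzero. ∎

**Lemma 4.** *If $p\ge7$, every valid $g$ has the form $g(t)=e\,h(at)$ with $e=\pm1$ and $a\in\mathbb F_p^*$.*

Given Lemma 3, this could also be deduced from the classification of rainbow-free colourings by Jungić et al. and by Llano and Montejano (see [HM]). We prove it directly, using the familiar view of carries as cocycles [Isa].

*Proof.* **Step 1: the function $\varepsilon(x)=g(x)+g(-x)$ is constant on $\mathbb F_p^*$.**

Lemma 3, applied to $(x,-x,0)$, gives $\varepsilon(x)=\pm1$ for $x\ne0$. Put
$$\eta(x)=g(x)-g(-x),\qquad D(x,y)=\eta(x+y)-\eta(x)-\eta(y).$$
We claim that
$$D(x,y)\ne0\quad\Longrightarrow\quad \varepsilon(x)=\varepsilon(y)=\varepsilon(x+y).\tag{1}$$
Suppose $D(x,y)\neq0$. Since $\eta$ is odd, $x$, $y$ and $x+y$ are nonzero. The colour sums of $(-x,-y,x+y)$ and $(x,y,-x-y)$ lie in $\{\pm1\}$ and differ by $D(x,y)$. So their total, $\varepsilon(x)+\varepsilon(y)+\varepsilon(x+y)$, is zero. Three elements of $\{\pm1\}$ sum to zero in $\mathbb Z_3$ only if they are equal. This proves (1).

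Suppose now that $\varepsilon(y)\ne\varepsilon(z)$ for some nonzero $y,z$. If $D(x,y)\ne0$, then (1) shows that neither $\varepsilon(x)$ nor $\varepsilon(x+y)$ equals $\varepsilon(z)$. By (1) again, $D(x,z)=D(x+y,z)=0$. The identity
$$D(x,y)+D(x+y,z)=D(x,z)+D(x+z,y)$$
then gives $D(x+z,y)\ne0$. Adding $z$ repeatedly, we reach $D(0,y)\ne0$, which is false.

So $D(x,y)=0$ for all $x$, and hence $\eta(ny)=n\,\eta(y)$ for every integer $n\ge0$. Taking $n=p$ gives $\eta(y)=0$, so $\eta$ vanishes everywhere. Then $2g(x)=\varepsilon(x)\ne0$ for all $x\ne0$, and the class of colour 0 has size one. Lemma 3 now gives $p\le5$, a contradiction.

**Step 2: averaging the carries.**

Replacing $g$ by $-g$ if necessary, assume that $\varepsilon=-1$ on $\mathbb F_p^*$. Then $g(x+y)-g(x)-g(y)$ is always 0 or 1. Indeed, if $x+y=0$ it equals $-\varepsilon(x)$. Otherwise it equals $-1-\bigl(g(x)+g(y)+g(-x-y)\bigr)$, which differs from $-1$ by Lemma 3.

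Let $\delta(x,y)\in\{0,1\}$ be this value, regarded as an integer. Then
$$\delta(x,y)+\delta(x+y,z)=\delta(x,y+z)+\delta(y,z),$$
because the two sides are congruent modulo 3 and lie in $\{0,1,2\}$. Let $b(x)$ be the average of $\delta(x,z)$ over $z\in\mathbb F_p$. Since $\delta(x,0)=0$, we have $0\le b(x)<1$. Averaging the last display over $z$ gives
$$\delta(x,y)+b(x+y)=b(x)+b(y).$$
Therefore $g+b$ is a group homomorphism $\mathbb F_p\to\mathbb R/3\mathbb Z$, and so it has the form $t\mapsto3at/p$. Taking integer parts gives $g(t)=h(at)$. Finally, $a\ne0$ because $g$ is not constant. ∎

## 3. The reduction for $p\ge7$

**Lemma 5** (labels). *Let $p\ge7$, and suppose that $I(\Omega)$ has a 3-colouring $f$. Then there is a map $\lambda:\Omega\to\mathbb F_p^*$ such that $\lambda(tu)=t\lambda(u)$ for all $t\ne0$, and*

$(*)$ *if $u,v,w\in\Omega$ and $u+v+w=0$, then $\lambda(u),\lambda(v),\lambda(w)$ do not all lie in the same third.*

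*Proof.* Apply Lemma 4 to each line $\{tu:t\in\mathbb F_p\}$. This gives $f(u)=e(u)\,h(\mu(u))$ on $\Omega$, where $e(tu)=e(u)\in\{\pm1\}$ and $\mu(tu)=t\mu(u)\ne0$ for $t\neq0$. Define
$$\lambda(u)=\begin{cases}\mu(u)&\text{if }e(u)=1,\\ 2\mu(u)&\text{if }e(u)=-1.\end{cases}$$
Suppose that $u+v+w=0$ and that all three labels lie in one third $T$. If $e(u)=e(v)=e(w)$, then $(u,v,w)$ or $(2u,2v,2w)$ is monochromatic under $f$. So we may assume $e(u)=e(v)\ne e(w)$.

For any zero-sum triple with this pattern of signs,
$$\mu(u),\mu(v)\in T_i\quad\Longrightarrow\quad-\mu(w)\in T_i.\tag{2}$$
To see this, let $\mu(w)\in T_j$. Neither $(u,v,w)$ nor $(-u,-v,-w)$ is monochromatic, so $i\ne-j$ and $2-i\ne-(2-j)$ in $\mathbb Z_3$. This leaves only $j=2-i$, which proves (2).

If $e(w)=-1$, then (2) gives $-\mu(w)\in T$, while $2\mu(w)=\lambda(w)\in T$. If $e(w)=1$, then (2) applied to $(2u,2v,2w)$ gives $-2\mu(w)\in T$, while $\mu(w)=\lambda(w)\in T$. In both cases $T$ contains a zero-sum triple $(t,t,-2t)$, which is impossible. ∎

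Since $\Omega$ is closed under scaling, $(*)$ still holds after all labels are multiplied by the same nonzero scalar. We use this freely.

For linearly independent forms $u,v$, define the *edge gadget*
$$E(u,v)=\begin{cases}\{u,\ v,\ u+v,\ u-v\}&\text{if }p\ne7,\\ \{u,\ v,\ u+v,\ u-v,\ u+2v,\ 2u+v\}&\text{if }p=7.\end{cases}$$

**Lemma 6** (edges). *Let $p\ge7$ and let $\lambda$ be as in Lemma 5. If $E(u,v)\subseteq\Omega$, then $\lambda(u)\ne\pm\lambda(v)$.*

*Proof for $p\ge11$.* Here $k\ge3$. Suppose that $\lambda(u)=\pm\lambda(v)$. Negating $v$ if necessary and rescaling, assume $\lambda(u)=\lambda(v)=1$. Put $r=(u+v)/2$ and $s=(u-v)/2$, and let $\alpha=\lambda(r)$ and $\beta=\lambda(s)$. The zero-sum triples
$$(\tfrac u2,\tfrac v2,-r),\qquad(\tfrac u2,-\tfrac v2,-s),\qquad(r,s,-u),\qquad(r,-s,-v)$$
have labels
$$(\tfrac12,\tfrac12,-\alpha),\qquad(\tfrac12,-\tfrac12,-\beta),\qquad(\alpha,\beta,-1),\qquad(\alpha,-\beta,-1).$$

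Multiply these labels by an odd integer $j\in[1,k]$. In $\mathbb F_p$ we have $\pm j/2=(p\pm j)/2\in T_1$, so the first two triples give
$$j\alpha\notin T_1\qquad\text{and}\qquad j\beta\notin T_1.\tag{3}$$
Hence one of $\pm j\beta$ lies in $T_2$, as does $-j$. The last two triples now give $j\alpha\notin T_2$. So $j\alpha\in T_0$ for every odd $j\in[1,k]$.

In particular, we may regard $\alpha$ as an integer in $[1,k]$. A step of $2\alpha$ from $[1,k]$ cannot wrap around, since $3k<p$. Thus $j\alpha\le k$ holds in the integers for every odd $j\in[1,k]$. The largest such $j$ exceeds $k/2$, so $\alpha=1$.

The third triple of labels is now $(1,\beta,-1)$, so $t\beta\notin T_1$ for all $t\in T_1$. Together with (3), this gives
$$\beta^{-1}T_1\subseteq\{t: t\text{ is an even integer and }0<|t|\le k\}.$$
The left side has $p-1-2k\ge k$ elements, and the right side has $2\lfloor k/2\rfloor$. So the two sets are equal and $k$ is even, whence $k\ge4$. But then $T_1$ contains the zero-sum triple $(2\beta,2\beta,-4\beta)$, a contradiction. ∎

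*Proof for $p=7$.* Here $T_0=\{1,2\}$ and $T_1=\{\pm3\}$. Let $Q=\{1,2,4\}$ be the group of squares, so that $\mathbb F_7^*=Q\sqcup(-Q)$. By scaling into $T_1$ or $T_0$, we get two rules from $(*)$ for the labels of a zero-sum triple.

- **(A)** They are not all equal up to sign.
- **(B)** If they all lie in $Q$, then they are distinct.

Suppose that $\lambda(u)=\pm\lambda(v)$, and put $a=u+v$ and $b=u-v$. By (A), $\lambda(a),\lambda(b)\ne\pm\lambda(u)$. Swapping $u$ and $v$ negates $b$, so we may assume $\lambda(a)/\lambda(b)\in Q$. After rescaling,
$$\lambda(u),\lambda(v)\in\{\pm1\},\qquad\lambda(a),\lambda(b)\in\{2,4\}.$$
Consider the triple $(a,b,-2u)$. Rule (B) gives $\lambda(u)=1$, and rule (A) shows that $\lambda(a)$ and $\lambda(b)$ are not both 2. Put $w=u+2v$. There are three cases, and every triple named in them sums to zero modulo 7.

- *Case $\lambda(w)\in Q$.* Rule (B) for $(w,4u,2b)$ gives $\lambda(b)=4$ and $\lambda(w)=2$. Then $(w,2a,4b)$ violates (B).
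- *Case $\lambda(-w)\in Q$ and $\lambda(v)=1$.* Rule (B) for $(-w,u,2v)$ and $(-w,a,v)$ gives $\lambda(-w)=4$ and $\lambda(a)=2$. So $\lambda(b)=4$, and $(-w,b,3v)$ violates (A).
- *Case $\lambda(-w)\in Q$ and $\lambda(v)=-1$.* Rule (B) for $(-w,b,3v)$ gives $\lambda(b)=2$ and $\lambda(-w)=1$. So $\lambda(a)=4$, and $(-w,2a,-u)$ violates (A). ∎

**Proof of Theorem 2 for $p\ge7$.** Take one coordinate $x_i$ for each vertex $i$ of $H$. Let $\Omega$ consist of the nonzero multiples of the forms $x_i$ and of the forms in $E(x_i,x_j)$, for all edges $ij$. Output $I(\Omega)$, which can be built in polynomial time.

Suppose that $H$ has a proper $\frac{p-1}2$-colouring. Name the colours $1,\dots,\frac{p-1}2$ if $p\ge11$, and $1,2,4$ if $p=7$. Set $x_i$ to the colour of $i$. Then no form in $\Omega$ vanishes; for $p=7$, note that two elements of $Q$ never sum to zero. So $I(\Omega)$ has a $\mathbb Z_p$-solution.

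Suppose that $I(\Omega)$ has a 3-colouring. By Lemmas 5 and 6, the map $i\mapsto\{\pm\lambda(x_i)\}$ is a proper $\frac{p-1}2$-colouring of $H$. ∎

## 4. The reduction for $p=5$

**Lemma 7.** *Let $p=5$, and suppose that $I(\Omega)$ has a 3-colouring $f$. Then there is a map $\tau:\Omega\to\{\pm1\}$ that is nonconstant on every zero-sum triple in $\Omega$ and satisfies $\tau(u)\ne\tau(v)$ whenever $E(u,v)\subseteq\Omega$.*

*Proof.* By Lemma 3, $f(u)+f(-u)\ne0$. So exactly one nonzero colour occurs among $f(u)$ and $f(-u)$. Call it $\tau(u)=\tau(-u)$.

The colour classes on each line have sizes $2,2,1$. Hence both nonzero colours occur on $\{\pm u,\pm2u\}$, which gives $\tau(2u)=-\tau(u)$. At most one of these four forms has colour 0, so $f=\tau$ on at least three of them.

If $\tau$ were constant on a zero-sum triple, it would be constant on each of the four nonzero multiples of that triple. At most three of these multiples contain a form where $f\neq\tau$. The remaining one would be monochromatic under $f$, which is impossible.

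Finally, suppose that $E(u,v)\subseteq\Omega$ and $\tau(u)=\tau(v)$. Then $u+v$, $u-v$ and $-2u$ all have the value $-\tau(u)$. They sum to zero, a contradiction. ∎

**Proof of Theorem 2 for $p=5$.** Take one coordinate $x_i$ for each vertex of $H$. For each hyperedge $\{i_1,i_2,i_3\}$, take two new coordinates $y_1,y_2$ and put $y_3=-y_1-y_2$. Let $\Omega$ consist of the nonzero multiples of the forms $x_i$ and of the forms in all the gadgets $E(x_{i_r},y_r)$, $r=1,2,3$. Output $I(\Omega)$.

Suppose that $H$ has a 2-colouring, and let $x_i\in\{1,2\}$ be the colour of $i$. Up to order, each hyperedge has values $(a,a,b)$ with $\{a,b\}=\{1,2\}$. In the same order, set $(y_1,y_2,y_3)=(b,b,-2b)$. Since $-2b=\pm a$ in $\mathbb F_5$, we have $y_r\ne\pm x_{i_r}$ for each $r$. So no form in $\Omega$ vanishes, and $I(\Omega)$ has a $\mathbb Z_5$-solution.

Suppose that $I(\Omega)$ has a 3-colouring. By Lemma 7, for each hyperedge $\tau$ is nonconstant on $y_1,y_2,y_3$, and $\tau(x_{i_r})=-\tau(y_r)$. So $i\mapsto\tau(x_i)$ is a 2-colouring of $H$. ∎

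This completes the proof of Theorem 2, and hence of part 2 of Theorem 1.

## 5. The algorithm

This is the peeling algorithm of [NVŽ], arranged so that it needs only linear algebra over prime fields.

**Proof of part 1 of Theorem 1.** While triples remain, do the following.

1. Consider the system $x+y+z=0$ given by the remaining triples, in the variables that occur in them. By Gaussian elimination, find a nonzero solution $s$ over $\mathbb F_p$ for some prime $p$ dividing $|G|$. If there is none, reject.
2. Colour each variable $x$ with $s(x)\ne0$ according to which of the four intervals
$$(0,\tfrac p3),\qquad(\tfrac p3,\tfrac p2),\qquad(\tfrac p2,\tfrac{2p}3),\qquad(\tfrac{2p}3,p)$$
contains $s(x)$. Delete all triples that contain a variable just coloured.

When no triples remain, colour any uncoloured variables arbitrarily and accept. Each round deletes a triple, so the running time is polynomial.

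Under $s$, a deleted triple has either three nonzero values, which do not lie in one third, or two opposite nonzero values, which lie on different sides of $p/2$. In both cases it is not monochromatic. So whenever the algorithm accepts, it has found a 4-colouring.

Now suppose that the instance has a $G$-solution. In every round, its restriction is a nonzero solution of the current system over $G$. Some integer multiple of this restriction has prime order $p$, and so takes values in a subgroup isomorphic to $\mathbb F_p^d$. One of the $d$ coordinates is then a nonzero solution over $\mathbb F_p$. Hence the algorithm never rejects. ∎

**Remark.** The gadget also shows that the proviso in part 2 holds exactly when $G$ is cyclic. If $G=\mathbb Z_n$, composing a solution with $x\mapsto\lfloor3x/n\rfloor$ gives a 3-colouring. Otherwise $G$ contains some $\mathbb F_p^2$. Let $\Omega$ be the set of all nonzero forms in two coordinates. Embedding these forms in $G$ gives a $G$-solution of $I(\Omega)$. By Lemmas 5–7, a 3-colouring would give distinct values of $\{\pm\lambda\}$, or of $\tau$, to $p+1$ pairwise independent forms. Only $(p-1)/2$ values are available, so there is no 3-colouring.

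## References

- **[BBKO]** L. Barto, J. Bulín, A. Krokhin and J. Opršal, *Algebraic approach to promise constraint satisfaction*, J. ACM 68(4) (2021), Article 28.
- **[CCS]** P. Cameron, J. Cilleruelo and O. Serra, *On monochromatic solutions of equations in groups*, Rev. Mat. Iberoam. 23 (2007), 385–395.
- **[CKKNŽ]** L. Ciardo, M. Kozik, A. Krokhin, T.-V. Nakajima and S. Živný, *1-in-3 vs. Not-All-Equal: Dichotomy of a broken promise*, arXiv:2302.03456.
- **[HM]** M. Huicochea and A. Montejano, *The structure of rainbow-free colorings for linear equations on three variables in $\mathbb Z_p$*, arXiv:1502.04413.
- **[Isa]** D. C. Isaksen, *A cohomological viewpoint on elementary school arithmetic*, Amer. Math. Monthly 109 (2002), 796–805.
- **[Lov]** L. Lovász, *Coverings and colorings of hypergraphs*, Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing (1973), 3–12.
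- **[NVŽ]** T.-V. Nakajima, Z. Verwimp and S. Živný, *Abelian embeddings make useful promises: approximation of detrivialised equations*, arXiv:2611.04569 (2026).
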